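\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\scrip}{\mathcal{I}^+}
\newcommand{\scrim}{\mathcal{I}^-}
\newcommand{\Cb}{\underline{\mathcal{C}}}
\newcommand{\pin}{\psi^{\mathrm{in}}}
\newcommand{\ecup}{\mathbin{\overline{\cup}}}
\newcommand{\jt}{\langle\tau\rangle}

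\title{Peeling and Optimal Error Terms\\ for Quasilinear Wave Equations From Past to Future Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal error term at future null infinity in the theorem of Kadar and Kehrberger on the propagation of polyhomogeneity, for short-range quasilinear wave equations in even spacetime dimensions. An error of size $r^{-b}$ in the data on an ingoing cone was known to leave the expansion at future null infinity intact up to order $b$. We show that it does so up to order $b+\delta$, where $\delta$ is the relative decay of the perturbation at spacelike infinity, and in general no further.

On Minkowski space, we prove the peeling conjecture of Kadar and Kehrberger for conormal data. For data with $k$ derivatives and decay $r^{-a}$, the exact order of peeling is $\min(a+k/2,k-1/2)$. This proves the finite regularity part of the conjecture except at one family of endpoints, where we disprove it.

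On Schwarzschild, we identify the leading obstruction to peeling for conormal data without any expansion. It is a Stieltjes transform of the data, taken at the antipodal point. As a corollary, the fixed mode asymptotics can be summed with no strengthening of the decay assumptions.
\end{abstract}

\section{Introduction}

Kadar and Kehrberger \cite{KK} study wave equations near spacelike infinity $I^0$, with data on an ingoing null cone $\Cb$ and on past null infinity $\scrim$. Their main theorem \cite[Theorems~1.1 and~1.5]{KK} says that if the data have an expansion up to an error, then so does the solution towards $\scrim$, $I^0$ and future null infinity $\scrip$. In their estimates, an error $O(r^{-b})$ on $\Cb$ becomes an error $O(r^{-b+})$ at $\scrip$. This is sharp in odd spacetime dimensions, and they leave open whether it is sharp in even ones. We answer this question. Throughout, $r^{-b+}$ stands for $r^{-b+\varepsilon}$ with $\varepsilon>0$ arbitrary, and $0\in\N$.

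\begin{thm}[Main result, informal version]
Consider a short-range, possibly quasilinear, perturbation of the wave equation in even spacetime dimensions which decays $\delta$ orders faster than $\Box_\eta$ at $I^0$. Suppose that the data on $\Cb$ have an expansion up to an error $O(r^{-b})$, and that the other data are polyhomogeneous. Then the solution has an expansion towards $\scrip$ up to an error $O(r^{-b-\delta+})$, and the exponent $b+\delta$ is optimal.

For $\Box_\eta\phi=0$ with no incoming radiation, the solution has a full expansion in powers of $1/r$, whether or not the data have an expansion.
\end{thm}

\subsection{Consequence for the summing of the $\ell$-modes}\label{sec:summing}

Consider Schwarzschild with mass $M$, and put $D=1-2M/r$. Let $\bar u,\bar v$ be null coordinates with $\partial_{\bar v}r=-\partial_{\bar u}r=D$, and let $\Delta$ be the Laplacian of the unit sphere. The equation
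\begin{equation}\label{eq:schw}
\partial_{\bar u}\partial_{\bar v}\psi=\frac{D}{r^2}\Big(\Delta-\frac{2M\kappa}{r}\Big)\psi
\end{equation}
is the wave equation for $\phi=\psi/r$ if $\kappa=1$, and the scalar form of the Regge--Wheeler equation if $\kappa=-3$. If $\kappa\neq1$, we always assume that the data have zero spherical mean. Let $x=r(\bar u,v_0)$ be the value of $r$ on $\Cb=\{\bar v=v_0\}$. It is called $r_0$ in \cite{KK}.

For data $C(\omega)x^{-p}+O(x^{-p-\epsilon})$ with $\epsilon>0$, the works \cite{Keh,KM} compute the first conformally irregular term of each spherical harmonic mode. These expansions are summed in \cite[Theorems~1.3 and~9.2]{KK}, where the irregular term is resolved under the stronger hypothesis $\epsilon>1$. We remove this hypothesis.

\begin{thm}\label{thm:summed}
Let $p>-1/2$, $\epsilon>0$ and $C\in C^\infty(S^2)$. Let $\psi$ solve \eqref{eq:schw} with no incoming radiation and data $C(\omega)x^{-p}+O(x^{-p-\epsilon})$, where the error is conormal. Then
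\begin{equation}\label{eq:summed}
\psi=\sum_{0\le j<p+2}\psi_j(x,\omega)\frac{x^j}{r^j}+M\lambda_p\frac{C_p(-\omega)}{r^{p+1}}
+O\big(x^2r^{-p-2+}+r^{-p-1-\epsilon+}\big),\qquad C_p=\frac{\Delta C+p(p+1)C}{p+1},
\end{equation}
with $\psi_j=O(x^{-p+})$. Here $\lambda_p=(-1)^{p+1}\log(r/x)$ if $p\in\N$, and $\lambda_p=\pi/\sin(\pi p)$ otherwise.
\end{thm}

The proof does not use the fixed mode results. Projecting \eqref{eq:summed} onto spherical harmonics reproduces the coefficients given in \cite[Theorem~9.1]{KK} for $\ell\ge p-1$, and extends their formula to all $\ell$.

\subsection{Context and an overview of the ideas}

The question left open in \cite{KK} is tied to the peeling conjecture \cite[Conjectures~1.1 and~10.1]{KK}. This asserts that in odd space dimensions, a free wave with no incoming radiation and conormal data on $\Cb$ is smooth in $1/r$ at $\scrip$. For a single spherical harmonic this is classical, and for polyhomogeneous data it is \cite[Corollary~8.1]{KK}. For growing conormal data, even the finiteness of the radiation field is listed as open in \cite[\S10.2]{KK}.

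Peeling for conformally regular data, where regularity is measured with $r^2\partial_u$ in place of $r\partial_u$, is proved in \cite{TV,MTV}. See \cite{MN} for the Cauchy problem. For polyhomogeneous data, the analogue of our gain of $\delta$ orders is visible in the index sets of \cite[Corollary~8.2]{KK}. That proof projects an already known expansion onto spherical harmonics, so it does not apply to error terms.

\textbf{\textit{Step 1):} The Riemann function.}
We replace the conservation laws used in \cite{KK} by Riemann's classical solution formula; see \cite{Cop}. In odd space dimensions, its kernel is a Legendre polynomial evaluated within its interval of orthogonality. There, every derivative of the kernel grows only polynomially in $\ell$. This already proves the conjecture for conormal data.

\textbf{\textit{Step 2):} Errors travel only to the next boundary face.}
We reduce $\Box_\eta^{-1}$ to one integration in $u$ followed by one in $v$. The first carries errors from $I^0$ to $\scrip$, and the second from $\scrim$ to $I^0$. Because they occur in this order, no error gets from $\scrim$ to $\scrip$. For a fixed mode, this effect appears in the proof of \cite[Corollary~8.3]{KK}.

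\textbf{\textit{Step 3):} Perturbations.}
As in \cite[\S8]{KK}, we treat the perturbation as a source and iterate. By Step~2, an error on $\Cb$ can reach $\scrip$ only after the perturbation has acted on it at $I^0$. This gains $\delta$ orders.

The explicit formula on Schwarzschild and the results at finite regularity need separate arguments.

\subsection{Description of the framework}\label{sec:frame}

Let $n\ge3$ be odd. On $\mathbb R^{n+1}$ put $u=(t-r)/2$ and $v=(t+r)/2$, and let $\D=\{u\le u_0,\ v\ge v_0\}$ with $u_0<0<v_0$. We use $\omega\in S^{n-1}$ and
\[
x=v_0-u\ge x_0:=v_0-u_0,\qquad y=v-v_0\ge0,\qquad r=x+y,\qquad z=x/r .
\]
Thus $\Cb=\{y=0\}$. For $\psi=r^{(n-1)/2}\phi$ we have $r^{(n-1)/2}\Box_\eta\phi=P\psi$, where
\[
P=\partial_x\partial_y-r^{-2}\Lambda,\qquad \Lambda=-\Delta+\tfrac14(n-1)(n-3)=L(L+1).
\]
The operator $L$ multiplies spherical harmonics of degree $\ell$ by the \emph{integer} $l=\ell+(n-3)/2$.

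The faces $\scrim,I^0,\scrip$ have defining functions $\rho_-=v/r$, $\rho_0=r/(xv)$ and $\rho_+=z$. For $\vec a=(a_-,a_0,a_+)$ put $\rho^{\vec a}=\rho_-^{a_-}\rho_0^{a_0}\rho_+^{a_+}$. Inequalities between triples are componentwise. The letter $V$ denotes a finite, possibly empty, product of the vector fields $x\partial_x$, $v\partial_y$ and the rotations. We set
\[
\A^{\vec a}=\{\psi\in C^\infty(\D):\ |V\psi|\lesssim_{V,\varepsilon}\rho^{\vec a}r^{\varepsilon}\text{ for all $V$ and all }\varepsilon>0\}.
\]
This is the space $H_{\mathrm b}^{\vec a-}(\D)$ of \cite{KK}. For functions of $(x,\omega)$, or of $(y,\omega)$, we define $\A^a$ in the same way with the weight $x^{-a+\varepsilon}$, or $v^{-a+\varepsilon}$. Such a function \emph{expands to order $b$} if it is polyhomogeneous up to an error in $\A^b$.

The space $\PP^{\vec a}_{\vec q}$ consists of those $\psi\in\A^{\vec a}$ that expand to the orders $q_-,q_0,q_+$ at the three faces; see Definition~\ref{def:P}. In particular, on $y\ge x$ such a $\psi$ is a finite sum
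\begin{equation}\label{eq:exp}
\psi=\sum_{s<q_+,\;k}\psi_{s,k}(x,\omega)\,z^s\log^kz+R,\qquad \psi_{s,k}\in\A^{a_0},\quad R\in\A^{(a_-,a_0,q_+)} .
\end{equation}
We say that $\psi$ \emph{peels to order $q_+$} if \eqref{eq:exp} holds with only $s\in\N$ and $k=0$. An infinite order means every finite order.

\subsection{Statement of the main results}

We consider the scattering problem
\begin{equation}\label{eq:main}
xvP\psi=\NN[\psi]+H,\qquad \psi|_{y=0}=g,\qquad \lim_{x\to\infty}\partial_y\psi=\partial_y\pin\ \text{ in }L^2_{\mathrm{loc}},
\end{equation}
where $\pin=\pin(y,\omega)$ vanishes at $y=0$. \emph{No incoming radiation} means $\pin=0$. The perturbation is a finite sum
\[
\NN[\psi]=\sum_\nu f_\nu\prod_{i=1}^{N_\nu}V_{\nu,i}\psi,\qquad N_\nu\ge1,\quad f_\nu\in\A^{\vec a^\nu}.
\]
This form includes potentials, semilinear terms and quasilinear terms.

\begin{ass}\label{ass}
The weight $\vec a$ satisfies $a_->-1$, $a_0\le a_-$ and $a_+\le\min(a_0,0)$. If $\pin\ne0$, then also $a_-\le0$. The perturbation is short-range: there is $\vec\delta>0$ such that
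\[
\vec a^\nu+(N_\nu-1)\vec a\ge\vec\delta\quad\text{for all }\nu,\qquad a_-+\delta_->0 .
\]
The data satisfy $g\in\A^{a_-}$, $\pin\in\A^{a_0}$ and $H\in\A^{\vec a^H}$, with $\vec a^H\ge\vec a$ and $a^H_->0$. Finally, $\psi$ solves \eqref{eq:main} and lies in $\A^{\vec a}$, or just in $\A^{\vec a'}$ for some $\vec a'$ sufficiently close to $\vec a$.
\end{ass}

The last sentence is the conclusion of the existence theorem of \cite[Theorem~1.4]{KK}; see Theorems~6.2, 6.3 and Corollary~6.1 there. That theorem provides such a $\psi$ if $a_->-1/2$, if $\NN$ is short-range in the sense of \cite[Definitions~5.4 and~6.2]{KK}, and if $|u_0|$ is large.

\begin{thm}[Optimal error terms]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $b\ge a_-$, $c\ge a_0$ and $\vec e\ge\vec a^H$, possibly infinite.

\textup{a)} Suppose that the $f_\nu$ are polyhomogeneous, that $g$ expands to order $b$, that $\pin$ expands to order $c$, and that $H\in\PP^{\vec a^H}_{\vec e}$. Then $\psi\in\PP^{\vec a}_{\vec q}$, where
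\begin{equation}\label{eq:orders}
q_-=\min(b,e_-),\qquad q_0=\min(q_-,c,e_0),\qquad q_+=\min(q_-+\delta_0,\,c,\,e_0,\,e_+).
\end{equation}

\textup{b)} Suppose that the $f_\nu$ peel to all orders and that $H$ peels to order $e_+$, both without constant term. Let $\pin\in\A^c$. Then $\psi$ peels to order $\min(a_0+\delta_0,\,c,\,a_0^H,\,e_+)$.
\end{thm}

\begin{rem}[Comparison and optimality]
The estimates of \cite{KK} give \eqref{eq:orders} without the term $\delta_0$. No entry in the formula for $q_+$ can be raised; see Section~\ref{sec:sharp}. As an example, take $\Box_\eta\phi=\partial_u\phi\,\partial_v\phi$ with $n=3$, no incoming radiation and $g\in\A^a$, $a>-1/2$. Then $\delta_0=1+a$, so the order of peeling improves from $a$ to $2a+1$. This is the order at which \cite[Lemma~8.4]{KK} finds the first irregular term for pure power data.
\end{rem}

For the next theorem, $H_{\mathrm b}^{a;k}$ is the space of all $g(x,\omega)$ with $x^aVg\in L^2(\dd x/x\dd\omega)$ for every $V$ of order at most $k$.

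\begin{thm}[The peeling conjecture]\label{thm:peel}
Let $\psi$ solve $P\psi=0$ with data $g$ on $\Cb$ and no incoming radiation.

\textup{a)} If $g\in\A^a$ with $a>-1$, then $\psi=U(x,\omega;z)$, where $\partial_\zeta^jU(\cdot\,;\zeta)\in\A^a$ for all $j$, uniformly in $\zeta\in[0,1]$. In particular, $\psi$ is smooth in $1/r$ up to $\scrip$.

\textup{b)} Fix $a\ge-1/2$, an integer $k\ge1$, a number $q\ge0$ and an outgoing cone $\{x=x_1\}$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] For every $g\in H_{\mathrm b}^{a;k}$ there are $\psi_j\in L^2(S^{n-1})$ such that
\[
\int_0^1z^{-2q}\Big\|\psi|_{x=x_1}-\sum_{0\le j\le q}\psi_jz^j\Big\|^2_{L^2(S^{n-1})}\frac{\dd z}{z}<\infty .
\]
\item[\textup{(ii)}] $q\le\min(a+\frac k2,\,k-\frac12)$, and the inequality is strict if $q\in\N$.
\end{enumerate}
\end{thm}

Part a) proves \cite[Conjecture~10.1 a)]{KK}. Part b) of that conjecture states, for $a\in[-1/2,0)$, that (i) holds for $q=\lfloor\frac{k-1}2\rfloor$ and fails for $q=\lceil\frac k2\rceil$. By Theorem~\ref{thm:peel}, the second statement is always true. The first is true unless $a=-1/2$ and $k$ is odd, and in that case it is false.

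On Schwarzschild we use $x=r(\bar u,v_0)$ and $y=r-x$, and define $z$, $v=y+v_0$ and the function spaces from these as above. There $\delta_0=1$, and we can compute the error term of Theorem~\ref{thm:main} to leading order.

\begin{thm}[The obstruction to peeling on Schwarzschild]\label{thm:schw}
Let $\psi$ solve \eqref{eq:schw} with no incoming radiation and data $g\in\A^a$, $a>-1/2$. Let $\psi_0(x,y,\omega)$ be the Minkowskian solution with the same data, and put
\[
\gamma(x,\omega)=-\frac12\partial_xg+\frac12\int_x^\infty\Delta g(\xi,\omega)\frac{\dd\xi}{\xi^2}\ \in\A^{a+1}.
\]
This is the time derivative of $\psi_0$ along $\Cb$. Then
\begin{equation}\label{eq:stieltjes}
\psi=\psi_0-2M\int_x^\infty\frac{\gamma(\xi,-\omega)}{\xi+y}\dd\xi+R,
\end{equation}
where $R\in\A^{(a+1,a+1,0)}$ peels to order $a+2$.
\end{thm}

\begin{rem}[Scope]
For even $n$, or with an inverse square potential, $L$ has non-integer eigenvalues. Data $r^{-b}$ then produce an irregular term already at order $b$ \cite[Proposition~10.1]{KK}, so no gain is possible. We make no claim about the nonlinear Einstein equations. We determine the sharp regularity only for $P\psi=0$.
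\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:def} defines the function spaces, and Section~\ref{sec:ode} contains two integration lemmata. We treat $\Box_\eta\phi=f$ and prove Theorem~\ref{thm:peel}~a) in Section~\ref{sec:mink}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pert}, Theorems~\ref{thm:schw} and~\ref{thm:summed} in Section~\ref{sec:schw}, and Theorem~\ref{thm:peel}~b) in Section~\ref{sec:finite}.

\section{Definitions and preliminaries}\label{sec:def}

An index set $\E\subset\mathbb R\times\N$, as in \cite[Definition~3.4]{KK}, is determined by its multiplicities $\E(s)=\#\{k:(s,k)\in\E\}$. These satisfy $\E(s+1)\ge\E(s)$ and have a finite sum over every half-line $s\le s_0$. We use the following operations.
\begin{itemize}
\item $\E+\E'$ is the set of sums, and $\E+j$ is the shift of $\E$ by $j$ in $s$.
\item $\E\ecup\E'$ has the multiplicities $\E(s)+\E'(s)$.
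\item $0\ecup\E$ is the smallest index set containing $\E$ whose multiplicity at $0$ is $\E(0)+1$.
\end{itemize}
We write $\N$ for $\N\times\{0\}$, so that $0\ecup(\N+1)=\N$. A polynomial is \emph{subordinate} to $\E$ if it is a finite product $\prod_s(X+s)^{\mu_s}$ with $\mu_s\le\E(s)$.

The vector fields
\[
Z_-=x\partial_x,\qquad Z_+=y\partial_y,\qquad Z_0=Z_-+Z_+
\]
commute with each other and preserve every $\A^{\vec a}$.

\begin{defi}\label{def:P}
Let $\vec q\ge\vec a$. For $A\subset\{-,0,+\}$, let $\vec a^A$ be obtained from $\vec a$ by replacing $a_\bullet$ with $q_\bullet$ for each $\bullet\in A$. We write $\psi\in\PP^{\vec a}_{\vec q}(\vec\E)$ if there are polynomials $Q_\bullet$ subordinate to $\E_\bullet$ such that
\[
Q_A\psi:=\prod_{\bullet\in A}Q_\bullet(Z_\bullet)\,\psi\in\A^{\vec a^A}\qquad\text{for all }A\subset\{-,0,+\}.
\]
We call $\vec a$ the \emph{weights} and $\vec q$ the \emph{orders}. The union over all $\vec\E$ is $\PP^{\vec a}_{\vec q}$. A function $\psi\in\A^{\vec a}$ \emph{peels to order $q$} if it lies in $\PP^{\vec a}_{(a_-,a_0,q)}(\emptyset,\emptyset,\N)$. It does so \emph{without constant term} if $\N$ can be replaced by $\N+1$.
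\end{defi}

This is the usual description of expansions by vector fields \cite{Mel,HV}; see also \cite[Remark~3.5]{KK}. For instance, on $y\ge x$ we have $Z_+=-\eta\partial_\eta$ in the coordinates $x$ and $\eta=x/y$. Integrating the factors of $Q_+(Z_+)$ one at a time gives \eqref{eq:exp} with $(s,k)\in\E_+$. Conversely, a polyhomogeneous function in $\A^{\vec a}$ lies in $\PP^{\vec a}_{\vec q}$ for every $\vec q$, and $\A^{\vec q}\subset\PP^{\vec a}_{\vec q}$.

A \emph{family} in one of these spaces is a function depending smoothly on parameters in $[0,1]^m$, all of whose parameter derivatives satisfy the defining bounds uniformly and with the same polynomials. All statements below hold for families, with the same proofs. An angular multiplier $w_L$ that is polynomially bounded in $L$ commutes with all $V$. By Sobolev embedding on the sphere, it preserves all our spaces.

\begin{lemma}\label{lem:alg}
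\textup{a)} $\PP^{\vec a}_{\vec q}(\vec\E)$ is a vector space, and every $V$ preserves it.

\textup{b)} The product of elements of $\PP^{\vec a}_{\vec q}(\vec\E)$ and $\PP^{\vec a'}_{\vec q'}(\vec\E')$ has weights $\vec a+\vec a'$, orders $\min(\vec q+\vec a',\vec a+\vec q')$ and index sets $\E_\bullet+\E'_\bullet$.

\textup{c)} If $U(\cdot\,;\zeta)$, $\zeta\in[0,1]$, is a family in $\PP^{\vec a}_{\vec q}(\vec\E)$, then $U|_{\zeta=z}\in\PP^{\vec a}_{\vec q}(\vec\E)$.
\end{lemma}

\begin{proof}
a) For sums, take least common multiples of the polynomials. The rotations and $Z_\pm$ commute with $Q_A$. Since $v\partial_y=Z_++v_0\partial_y$, it remains to treat $\partial_y\psi$. For this function the polynomials $Q_-(X)$, $Q_0(X+1)$ and $Q_+(X+1)$ work.

b) For each face, let $Q''$ be the minimal polynomial of $X+X'$ in $\mathbb R[X,X']/(Q(X),Q'(X'))$. It is subordinate to $\E+\E'$, because $(X+s)^{k+1}=(X'+s')^{k'+1}=0$ implies $(X+X'+s+s')^{k+k'+1}=0$. By the Leibniz rule, $Q''_A(\psi\psi')$ is a sum of products with the following property: for each $\bullet\in A$, either $Q_\bullet(Z_\bullet)$ acts on $\psi$ or $Q'_\bullet(Z_\bullet)$ acts on $\psi'$. This gives the stated orders.

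c) Hermite interpolation at $\zeta=0,1$ gives
\[
U=\sum_{i<2J}\zeta^iU_i+\zeta^J(1-\zeta)^JU^\flat(\cdot\,;\zeta),
\]
where the $U_i$ are elements of the same space and $U^\flat$ is a family in it. The function $z$ is smooth on the compactification, so b) handles the sum. All $Vz$ are bounded, so substituting $\zeta=z$ preserves every $\A^{\vec a}$. It also commutes with $Z_0$, since $Z_0z=0$. Finally, $z^J(1-z)^J\in\A^{(J,0,J)}$. For large $J$, the last term therefore satisfies Definition~\ref{def:P} with the polynomials $1,Q_0,1$.
\end{proof}

\section{ODE lemmata}\label{sec:ode}

From now on, $s$ and $t$ denote parameters in $[0,1]$. We suppress $\omega$ and define
\[
I_xU(x,y)=\int_0^1U(x/s,y;s)\frac{\dd s}s,\qquad I_yU(x,y)=\int_0^1U(x,ty;t)\frac{\dd t}t .
\]
We apply $I_y$ only to functions vanishing at $y=0$. Both operators commute with the $Z_\bullet$. If $U$ does not depend on $s,t$ and $j\in\N$, then
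\begin{equation}\label{eq:ode}
(Z_--j)I_x(s^jU)=-U,\qquad (Z_++j)I_y(t^jU)=U .
\end{equation}

\begin{lemma}\label{lem:weights}
Let $U$ be a family in $\A^{\vec a}$ and $j\in\N$. If $a_-+j>0$ and $a_+\le a_0+j$, then $I_x(s^jU)\in\A^{\vec a}$. If $a_0\le a_-+j$ and $a_+\le j$, then $I_y(t^jU)\in\A^{\vec a}$.
\end{lemma}

\begin{proof}
Replace $\vec a$ by $\vec a-(\varepsilon,2\varepsilon,3\varepsilon)$. We may then assume strict inequalities and omit the factor $r^\varepsilon$. We have
\[
x\partial_x\log\rho^{\vec a}=-a_-z-(a_0-a_+)(1-z),\qquad v\partial_y\log\rho^{\vec a}=(a_--a_0)(1-\rho_-)-a_+\rho_-,
\]
with $z,\rho_-\in(0,1]$. Put $v'=ty+v_0$, so that $t\le v'/v$. For some $\vartheta>0$ we obtain
\[
s^j\rho^{\vec a}(x/s,y)\le s^\vartheta\rho^{\vec a}(x,y),\qquad t^j\rho^{\vec a}(x,ty)\le(v'/v)^\vartheta\rho^{\vec a}(x,y).
\]
The first inequality proves the claim for $I_x$, which commutes with all $V$.

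If $U$ vanishes at $y=0$, then $|U|\lesssim(y/v)\rho^{\vec a}$. Hence $|I_y(t^jU)|\lesssim\rho^{\vec a}\int_{v_0}^v(v'/v)^\vartheta\dd v'/v'\lesssim\rho^{\vec a}$. For $y\ge1$, derivatives are estimated by commuting with $Z_\pm$ and the rotations. For $y\le1$, we use in addition $\partial_y^mI_yU=I_y(t^m\partial_y^mU)$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $U$ be a family in $\PP^{\vec a}_{\vec q}(\vec\E)$ with polynomials $Q_\bullet$.

\textup{a)} If $a_->0$, then $I_xU$ has weights $(a_-,a_0,\min(a_0,a_+))$, orders $(q_-,q_0,\min(q_0,q_+))$ and index sets $(\E_-,\E_0,\E_+\ecup\E_0)$.

\textup{b)} If $U$ does not depend on $t$, then $I_y(t^jU)$ has weights $(a_-,\min(a_-,a_0),\min(a_+,0))$, orders $(q_-,\min(q_-,q_0),q_+)$ and polynomials
\[
Q_-(X),\qquad Q_0(X)Q_-(X+j),\qquad (X+j)Q_+(X).
\]

\textup{c)} If $J$ is large in terms of $\vec a$ and $\vec q$, then $I_x(s^JU)$ and $I_y(t^JU)$ lie in $\PP^{\vec a}_{\vec q}(\vec\E)$.
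\end{lemma}

\begin{proof}
For c), apply Lemma~\ref{lem:weights} to each $Q_AU$.

a) By Taylor's formula in $s$ and by c), it suffices to treat $W=I_x(s^jU)$ with $U$ independent of $s$. We use the polynomials $Q'_-=Q_-$, $Q'_0=Q_0$ and $Q'_+(X)=Q_+(X)Q_0(X+j)$. If $+\notin A$, then Lemma~\ref{lem:weights} bounds $Q'_AW=I_x(s^jQ_AU)$ as required.

Let $+\in A$. Since $Z_++j=Z_0-(Z_--j)$, there is a polynomial $\tilde Q$ in $Z_\pm$ such that $Q_0(Z_++j)=Q_0(Z_0)+\tilde Q\,(Z_--j)$. By \eqref{eq:ode},
\[
Q'_AW=I_x\big(s^jQ_0(Z_0)Q_AU\big)-\tilde Q\,Q_AU .
\]
The last term lies in $\A^{\vec a^A}$. The function $Q_0(Z_0)Q_AU$ has weights $(a^A_-,q_0,q_+)$. By Lemma~\ref{lem:weights}, its integral has weights $(a^A_-,q_0,\min(q_0,q_+))$. Both bounds suffice.

b) Let $W=I_y(t^jU)$, and let $Q'_\bullet$ be the stated polynomials. If $+\in A$, then \eqref{eq:ode} removes the integral, and $Q'_AW\in\A^{\vec a^A}$. If $A\subset\{-\}$, then Lemma~\ref{lem:weights} applies directly. In the remaining case, $0\in A$ and $+\notin A$. We write $Z_0+j=Z_-+(Z_++j)$ and obtain, as above,
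\[
Q'_AW=I_y\big(t^jQ_-(Z_-)Q_AU\big)+\tilde Q\,Q_AU .
\]
The function $Q_-(Z_-)Q_AU$ has weights $(q_-,q_0,a_+)$. So its integral has weights $(q_-,\min(q_-,q_0),\min(a_+,0))$, as required.
\end{proof}

\section{Propagation of expansions for $\Box_\eta\phi=f$}\label{sec:mink}

Let $h_l(\sigma)={}_2F_1(-l,l+1;1;\sigma)$ be the Legendre polynomial of degree $l$ on $[0,1]$. It satisfies
\begin{equation}\label{eq:legendre}
\sigma(1-\sigma)h_l''+(1-2\sigma)h_l'+l(l+1)h_l=0,\qquad h_l(0)=1,\qquad h_l(1-\sigma)=(-1)^lh_l(\sigma).
\end{equation}
It is orthogonal to polynomials of lower degree, and $\int_0^1h_l^2=1/(2l+1)$. The modulus of each derivative is largest at the endpoints \cite[\S7.33]{Sz}. Hence
\begin{equation}\label{eq:markov}
\sup_{[0,1]}|h_l^{(j)}|=|h_l^{(j)}(0)|\le\big(l(l+1)\big)^j .
\end{equation}

Primes will mark quantities evaluated at $(x',y')$. Put $\sigma=(x'-x)(y-y')/(rr')$, and define
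\begin{align}
\K g(x,y)&=g(x)+(1-z)\int_0^1h_L'\big((1-s)(1-z)\big)\,g(x/s)\dd s,\label{eq:K}\\
\G H(x,y)&=-\int_x^\infty\!\!\int_0^yh_L(\sigma)\,H(x',y')\frac{\dd y'\dd x'}{v'x'} .\label{eq:G}
\end{align}
We first prove mapping properties of these operators, and then check that they solve the scattering problem.

\subsection{Data on the ingoing cone}

Let $\Sm^a$ be the space of functions $U(x,\omega;z)$, where $U(\cdot\,;\zeta)$ is a family in $\A^a$.

\begin{prop}\label{prop:K}
Let $a>-1$. Every element of $\Sm^a$ lies in $\A^{(a,a,0)}$, peels to all orders and has no incoming radiation. If $g\in\A^a$, then $\K g\in\Sm^a$. If moreover $g$ expands to order $b$, then $\K g\in\PP^{(a,a,0)}_{(b,b,\infty)}$.
\end{prop}

\begin{proof}
Regard $U(\cdot\,;\zeta)$ as a family of functions on $\D$. It has weights $(a,a,0)$ and is annihilated by $Z_+$. Lemma~\ref{lem:alg}~c) gives the first two claims. Also $\partial_y[U|_{\zeta=z}]=-zr^{-1}\partial_\zeta U=O(x^{-a-1+})$, which tends to zero.

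Now replace $z$ by $\zeta$ in \eqref{eq:K}. The resulting operator commutes with $x\partial_x$ and the rotations. By \eqref{eq:markov}, each $\zeta$-derivative of its kernel is polynomially bounded in $L$. Since $\int_0^1s^{a-\varepsilon}\dd s<\infty$, it maps $\A^a$ to families in $\A^a$. If $Q(x\partial_x)g\in\A^b$, then this family lies in $\PP^{(a,a,0)}_{(b,b,\infty)}$ with the polynomials $Q,Q,X$. We conclude by Lemma~\ref{lem:alg}~c).
\end{proof}

\subsection{The inhomogeneous problem}

With $x'=x/s$ and $y'=ty$ we have $\sigma=(1-s)(1-t)z'(1-z)$. So $\G$ is the case $w=-h_L((1-s)\theta(1-\zeta))$ of
\begin{equation}\label{eq:Gw}
\G_wH(x,y)=\int_0^1\!\!\int_0^1w_L\big(s,(1-t)z',z\big)\,\frac{y'}{v'}H(x',y')\frac{\dd s}s\frac{\dd t}t .
\end{equation}
Here $w_L(s,\theta,\zeta)$ is any multiplier that is smooth on $[0,1]^3$, with each derivative polynomially bounded in $L$.

\begin{prop}\label{prop:G}
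Let $H\in\PP^{\vec a}_{\vec q}(\vec\E)$ with $a_->0$. Then $\G_wH$ has
\begin{align*}
\text{weights}&\quad\big(a_-,\ \min(a_-,a_0),\ \min(a_0,a_+,0)\big),\\
\text{orders}&\quad\big(q_-,\ \min(q_-,q_0),\ \min(q_0,q_+)\big),\\
\text{index sets}&\quad\big(\E_-,\ \E_-\ecup\E_0,\ (0\ecup\E_+)\ecup\E_0\big).
\end{align*}
In particular, if $H\in\A^{\vec a}$ peels to order $q$ without constant term, then $\G_wH$ peels to order $\min(a_0,q)$.
\end{prop}

None of $a_-$, $q_-$ and $\E_-$ appears in the entries for $\scrip$. This is the improvement over \cite[Proposition~7.2]{KK}.

\begin{proof}
By Lemma~\ref{lem:alg}~c), we may replace the last argument of $w$ in \eqref{eq:Gw} by a parameter $\zeta$. The integral then equals $I_yI_xU$, where $U=w_L(s,(1-t)z,\zeta)(y/v)H$. Taylor's formula in $t$ gives
\[
U=\sum_{j<J}t^jz^jU_j(\cdot\,;s,\zeta)+t^JU_J(\cdot\,;s,t,\zeta).
\]
By Lemma~\ref{lem:alg}, the $U_j$ are families in $\PP^{\vec a}_{\vec q}(\vec\E)$. They vanish at $y=0$.

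Apply Lemma~\ref{lem:ode}~a) to every term. Then apply part b) to the terms with $j<J$, and part c) to the last term. This gives the stated weights and orders, and the index sets at $\scrim$ and $I^0$.

At $\scrip$, the function $z^jU_j$ has the index set $\E_++j$. The multiplicity of an exponent $\alpha$ in the $j$-th term is therefore at most
\[
\E_+(\alpha-j)+\mathbf 1_{\alpha=j}+\E_0(\alpha)\le(0\ecup\E_+)(\alpha-j)+\E_0(\alpha)\le(0\ecup\E_+)(\alpha)+\E_0(\alpha).
\]
The last term has the smaller index set $\E_+\ecup\E_0$. For the final claim, take $\vec q=(a_-,a_0,q)$ and $\vec\E=(\emptyset,\emptyset,\N+1)$.
\end{proof}

\subsection{The representation formula}

\begin{lemma}\label{lem:rep}
Let $g\in\A^a$ with $a>-1$, let $\pin\in\A^c$, and let $H\in\A^{\vec a^H}$ with $a^H_->0$. Then
\begin{equation}\label{eq:rep}
\psi=\K g+\pin+\G(\rho_-\rho_+\Lambda\pin)+\G H
\end{equation}
solves \eqref{eq:main} with $\NN=0$. It is the only solution that lies in some $\A^{\vec a}$ with $a_->-1$.
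\end{lemma}

\begin{proof}
Using $1-\sigma=(x+y')(x'+y)/(rr')$, one computes
\[
r^2\partial_x\sigma\,\partial_y\sigma=-\sigma(1-\sigma),\qquad r^2\partial_x\partial_y\sigma=2\sigma-1 .
\]
By \eqref{eq:legendre}, this gives $Ph_L(\sigma)=0$. The same holds in the primed variables, by symmetry. Moreover, $h_L(\sigma)=1$ if $x'=x$ or $y'=y$. Differentiating \eqref{eq:G} thus gives $xvP\G H=H$. Clearly $\G H$ vanishes at $y=0$. It has no incoming radiation, since its weight at $\scrim$ is positive.

Next, $\rho_-\rho_+=xv/r^2$ and $r'^{-2}\Lambda h_L(\sigma)=\partial_{x'}\partial_{y'}h_L(\sigma)$. Integrating in $y'$, we find
\[
g+\G(\rho_-\rho_+\Lambda g)=g+\int_x^\infty\partial_{x'}h_L(\sigma)\big|_{y'=0}\,g(x')\dd x'=\K g .
\]
Since $xvPg=-\rho_-\rho_+\Lambda g$, it follows that $P\K g=0$. In the same way, $P$ annihilates the sum of the two terms containing $\pin$. So \eqref{eq:rep} is a solution with the right data.

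For uniqueness, let $d$ be a spherical harmonic coefficient of the difference of two solutions. For bounded $y$ we have $|d|\lesssim x^\vartheta$ with some $\vartheta<1$. Integrating the equation from the data gives
\[
d(x,y)=-l(l+1)\int_0^y\!\!\int_x^\infty r'^{-2}d(x',y')\dd x'\dd y' .
\]
Gr\"onwall's inequality for $\sup_xx^{-\vartheta}|d(x,y)|$ shows that $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peel}~a)]
By Lemma~\ref{lem:rep} and Proposition~\ref{prop:K}, $\psi=\K g\in\Sm^a$.
\end{proof}

\section{Propagation of expansions for perturbations of $\Box_\eta\phi=0$}\label{sec:pert}

\subsection{Proof of Theorem~\ref{thm:main}}

\textit{Step 1): Weights.} Since $\vec a'$ is close to $\vec a$, the function $\NN[\psi]$ has weights larger than $\vec a$, and a positive weight at $\scrim$. By Lemma~\ref{lem:rep},
\begin{equation}\label{eq:fix}
\psi=\psi_{\mathrm{lin}}+\G\NN[\psi],
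\end{equation}
where $\psi_{\mathrm{lin}}$ is the right-hand side of \eqref{eq:rep}. As a function on $\D$, $\pin$ has weights $(0,a_0,a_0)$. By Propositions~\ref{prop:K} and~\ref{prop:G} and the conditions on $\vec a$, every term in \eqref{eq:fix} lies in $\A^{\vec a}$. Thus $\psi\in\A^{\vec a}=\PP^{\vec a}_{\vec a}$.

\textit{Step 2): Proof of a).} We may assume that $b$, $c$ and $\vec e$ are finite. If $Q(y\partial_y)\pin\in\A^c$, then $\pin$ has orders $(\infty,c,c)$, with the polynomials $X,Q,Q$. By Proposition~\ref{prop:G}, the function $\G(\rho_-\rho_+\Lambda\pin)$ has the same orders. The orders of $\K g$ are $(b,b,\infty)$. Those of $\G H$ are $(e_-,\min(e_-,e_0),\min(e_0,e_+))$. Altogether,
\[
\psi_{\mathrm{lin}}\in\PP^{\vec a}_{(q_-,q_0,d)},\qquad d=\min(c,e_0,e_+).
\]

Suppose that $\psi\in\PP^{\vec a}_{\vec p}$. Lemma~\ref{lem:alg} gives $\NN[\psi]\in\PP^{\vec a+\vec\delta}_{\vec p+\vec\delta}$. By \eqref{eq:fix} and Proposition~\ref{prop:G}, we may then replace $\vec p$ by
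\[
\Big(\min(q_-,\,p_-+\delta_-),\ \ \min(q_0,\,p_-+\delta_-,\,p_0+\delta_0),\ \ \min(d,\,p_0+\delta_0,\,p_++\delta_+)\Big).
\]
Start from $\vec p=\vec a$ and iterate. After finitely many steps, $p_-=q_-$. After finitely many more, $p_0=q_0$. Finally, $p_+$ reaches $\min(d,q_0+\delta_0)=q_+$.

\textit{Step 3): Proof of b).} Now $\pin\in\A^{(0,c,c)}$. By Propositions~\ref{prop:K} and~\ref{prop:G}, $\psi_{\mathrm{lin}}$ peels to order $d=\min(c,a_0^H,e_+)$. Suppose that $\psi$ peels to order $p$; this is trivial for $p=a_+$. By Lemma~\ref{lem:alg}, the function $\NN[\psi]\in\A^{\vec a+\vec\delta}$ then peels to order $p+\delta_+$ without constant term. By Proposition~\ref{prop:G}, $\psi$ peels to order $\min(d,a_0+\delta_0,p+\delta_+)$. Iteration completes the proof. \qed

\subsection{Optimality}\label{sec:sharp}

We take $n=3$ and spherically symmetric solutions, so that $P=\partial_x\partial_y$.

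\begin{prop}\label{prop:sharp}
Let $b>-1/2$ and $\delta>0$. Put $\NN[\psi]=x^{-\delta}\rho_-z^2\psi$, so that $\delta_0=\delta$. Let $H=\pin=0$ and $g=x^{-b}\cos\log x\in\A^b$. Then the solution has no expansion \eqref{eq:exp} with $q_+>b+\delta$.
\end{prop}

\begin{proof}
We use the data $g=x^{-p}$ with $p=b+i$, and take real parts at the end. The solution exists by \cite[Theorem~1.4]{KK}, and Assumption~\ref{ass} holds with $\vec a=(b,b,\min(b,0))$. We have
\[
\psi=g+\G\NN[g]+\G\NN[\psi-g].
\]
By Theorem~\ref{thm:main}~b) and Proposition~\ref{prop:G}, the function $\psi-g=\G\NN[\psi]$ has weight $b+\delta$ at $I^0$ and peels to order $b+\delta$. Hence the last term peels to order $b+\delta+\min(\delta,2)$.

For fixed $x$, the beta integral and its analytic continuation give
\[
\partial_y\G\NN[g]=-\int_x^\infty\frac{\xi^{1-\delta-p}}{(\xi+y)^3}\dd\xi=-\frac{\Gamma(2-\delta-p)\Gamma(1+\delta+p)}{2\,y^{1+\delta+p}}+\text{a power series in }1/y .
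\]
So $\psi$ contains a nonzero multiple of $y^{-b-\delta-i}$. Its real part oscillates, and cannot be matched by terms $z^s\log^kz$ with real $s$.
\end{proof}

The other entries of $q_+$ in \eqref{eq:orders} are also attained.
\begin{itemize}
\item For $e_-+\delta_0$, take $b=e_->0$ and multiply the solution above by a cutoff in $y$ that vanishes near $y=0$ and equals $1$ for large $y$. This moves the error from $g$ to $H$.
\item For $c$, take the free wave $\psi=\pin(y)$, equal to $y^{-c}\cos\log y$ for large $y$.
\item For $e=\min(e_0,e_+)$, take $\psi=\chi(y/x)x^{e-e_0}y^{-e}\cos\log y$, where $\chi$ vanishes near $0$ and equals $1$ near infinity. Then $xvP\psi\in\A^{(\infty,e_0,e_+)}$.
\end{itemize}

\section{Schwarzschild and the summing of the $\ell$-modes}\label{sec:schw}

Here $n=3$, so $\Lambda=-\Delta$, and $(-1)^L$ is the pullback by $\omega\mapsto-\omega$. We take $x_0$ large and put $D_0=1-2M/x$. In the coordinates $x,y$, which are those of \cite[\S9.2]{KK}, we have $\partial_{\bar v}=D\partial_y$ and $\partial_{\bar u}=-D_0\partial_x+(D_0-D)\partial_y$. Equation \eqref{eq:schw} becomes
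\begin{equation}\label{eq:B}
P\psi=\frac{2M}{D_0}B\psi,\qquad B=\frac{\Lambda}{xr^2}-\Big(\frac1x-\frac1r\Big)\partial_y^2-\frac1{r^2}\partial_y+\frac\kappa{r^3}.
\end{equation}
We have
\[
xvB=r^{-1}\Big(\rho_-\Lambda-\frac yv\,v^2\partial_y^2-z\,v\partial_y+\kappa z\rho_-\Big).
\]
So this perturbation satisfies the hypotheses of Theorem~\ref{thm:main}~b) with $\vec\delta=(1,1,1)$.

Let $g\in\A^a$ with $a>-1/2$. By \cite[Corollary~9.1]{KK}, the scattering solution is bounded by $x^{-a}z^{\min(a,0)}r^{\varepsilon}$, together with all its derivatives along $\bar u\partial_{\bar u}$, $r\partial_{\bar v}$ and the rotations. By the formulae above, the same holds with $x\partial_x$ and $r\partial_y$. Thus $\partial_y\psi\to0$ at $\scrim$, and Assumption~\ref{ass} holds with $\vec a=(a,a,\min(a,0))$.

\subsection{The obstruction to peeling}

\begin{proof}[Proof of Theorem~\ref{thm:schw}]
We write $\simeq$ for equality up to a function in $\A^{(a+1,a+1,0)}$ that peels to order $a+2$. In particular, all elements of $\Sm^{a+1}$ are $\simeq0$.

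\textit{Step 1): Reduction to the first iterate.} By Theorem~\ref{thm:main}~b), $\psi$ peels to order $a+1$. By Proposition~\ref{prop:G}, so does
\[
\psi-\psi_0=2M\,\G(D_0^{-1}xvB\psi)\in\A^{(a+1,a+1,0)}.
\]
Therefore
\[
D_0^{-1}xvB\psi-xvB\psi_0=D_0^{-1}xvB(\psi-\psi_0)+\frac{2M}{xD_0}\,xvB\psi_0
\]
lies in $\A^{(a+2,a+2,1)}$ and peels to order $a+2$ without constant term. Proposition~\ref{prop:G} now gives $\psi-\psi_0\simeq2M\,\G(xvB\psi_0)$.

\textit{Step 2): Removal of exact terms.} Let $T=\frac12(\partial_y-\partial_x)$ be the time translation, let $\partial_r=\frac12(\partial_x+\partial_y)$, and put $\varphi=T\psi_0$. The operators $\partial_x$, $\partial_y$ and $r^{-1}$ map $\Sm^a$ to $\Sm^{a+1}$. Since $P\varphi=0$ and $\varphi|_{y=0}=\gamma$, Lemma~\ref{lem:rep} gives $\varphi=\K\gamma$.

Using $\partial_y^2\psi_0=2\partial_y\varphi+r^{-2}\Lambda\psi_0$, we find
\[
B\psi_0=-\frac2x\partial_y\varphi+\frac{\Lambda+\kappa}{r^3}\psi_0-\frac{\partial_r\psi_0}{r^2}+F,\qquad F:=\frac2r\partial_y\varphi-\frac\varphi{r^2}.
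\]
On the other hand,
\[
P(\varphi\log x)=\frac{\partial_y\varphi}x,\qquad P\Big(\frac{\psi_0}{2r}\Big)=\frac{\psi_0}{r^3}-\frac{\partial_r\psi_0}{r^2},\qquad P\partial_r\psi_0=-\frac{2\Lambda\psi_0}{r^3}.
\]
Hence $B\psi_0=P\tilde\psi+F$, where
\[
\tilde\psi=-2\varphi\log x+\frac{\psi_0}{2r}-\frac12\big(1+(\kappa-1)\Lambda^{-1}\big)\partial_r\psi_0\in\Sm^{a+1}.
\]
The term with $\Lambda^{-1}$ is absent if $\kappa=1$, and otherwise $\psi_0$ has zero mean. By Lemma~\ref{lem:rep}, $\G(xvP\tilde\psi)=\tilde\psi-\K(\tilde\psi|_{y=0})\simeq0$. It remains to compute $\G(xvF)$.

\textit{Step 3): Freezing the kernel.} Write $\varphi=U(x;z)$. Then $F=-r^{-2}W(x;z)$ with $W=(2\zeta\partial_\zeta+1)U$. So $H:=xvF$ lies in $\A^{(a+2,a+1,1)}$ and peels to all orders without constant term. Taylor's formula gives
\[
-h_L\big((1-s)\theta(1-\zeta)\big)=-h_L(\theta)+s\,w_1+\zeta\,w_2 ,
\]
with $w_1,w_2$ of the type allowed in \eqref{eq:Gw}. Since $s=x/x'$, the last two terms contribute $x\,\G_{w_1}(H/x)$ and $z\,\G_{w_2}H$. Both are $\simeq0$ by Proposition~\ref{prop:G}. Thus
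\[
\G H\simeq\chi:=\int_x^\infty\!\!\int_0^yh_L\big((1-y'/y)z'\big)\,W(x';z')\frac{\dd y'\dd x'}{r'^2}.
\]

\textit{Step 4): Evaluation of $\chi$.} We work on the eigenspace $L=l$. In the inner integral, substitute $\theta=(1-y'/y)z'$. It becomes
\[
\frac y{x'(x'+y)}\int_0^1h_l(\theta)\,W\Big(x';\frac{x'+\theta y}{x'+y}\Big)\dd\theta .
\]
Here $W(x';\cdot)$ is a polynomial of degree at most $l$. By orthogonality, only its coefficient of degree $l$ contributes. Let $l\ge1$, and let $\alpha_l$ be the leading coefficient of $h_l$. By \eqref{eq:K}, the coefficient in question is
\[
(2l+1)(-1)^l\alpha_l\int_0^1l(1-s)^{l-1}\gamma(x'/s)\dd s .
\]
Since $\int_0^1h_l(\theta)\theta^l\dd\theta=1/((2l+1)\alpha_l)$, we obtain
\[
\chi=(-1)^l\int_x^\infty\Big(\frac y{x'+y}\Big)^{l+1}\int_{x'}^\infty l\Big(1-\frac{x'}\xi\Big)^{l-1}\gamma(\xi)\frac{\dd\xi}{\xi^2}\dd x' .
\]
Put $\mu(x')=\frac{(\xi-x')y}{\xi(x'+y)}$. The integrand equals $-\frac{y\gamma(\xi)}{\xi(\xi+y)}\,\partial_{x'}\mu^l$. Exchanging the two integrals gives
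\[
\chi=(-1)^l\int_x^\infty\frac{y\,\mu(x)^l}{\xi(\xi+y)}\gamma(\xi)\dd\xi .
\]
This formula also holds for $l=0$, where $W=\gamma$.

Finally, $\mu(x)=(1-x/\xi)(1-z)$ and $1-\mu(x)=x(\xi+y)/(\xi r)$. Writing $\mu^l=1-(1-\mu)\sum_{i<l}\mu^i$, we get
\[
(-1)^l\chi=-\int_x^\infty\frac{\gamma(\xi)}{\xi+y}\dd\xi+\int_x^\infty\gamma(\xi)\frac{\dd\xi}\xi-(1-z)\int_0^1\sum_{i<l}\big((1-s)(1-z)\big)^i\gamma(x/s)\dd s .
\]
Each $z$-derivative of the last kernel is polynomially bounded in $l$. After summing over all modes, the last two terms therefore lie in $\Sm^{a+1}$. This proves \eqref{eq:stieltjes}.
\end{proof}

\subsection{Data with a leading order term}

\begin{proof}[Proof of Theorem~\ref{thm:summed}]
For $y\le x$, all terms in \eqref{eq:summed} are absorbed by the error. So let $y\ge x$, and apply Theorem~\ref{thm:schw} with $a=p$. The functions $\psi_0$ and $R$ contribute to the sum in \eqref{eq:summed}, up to an error $O(x^2r^{-p-2+})$. We have
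\[
\gamma=\tfrac12C_px^{-p-1}+\tilde\gamma,\qquad \tilde\gamma\in\A^{p+1+\epsilon}.
\]

Let $J$ be the largest integer smaller than $p+1+\epsilon$, and write
\[
\frac1{\xi+y}=\sum_{j=1}^{J}\frac{(x-\xi)^{j-1}}{r^j}+\frac{(x-\xi)^J}{r^J(\xi+y)} .
\]
Integrate this against $\tilde\gamma$. The $j$-th term gives $z^j$ times a function in $\A^{p+1+\epsilon}$. The last term gives $O(r^{-p-1-\epsilon+})$.

For the main part of $\gamma$, put $\eta=x/y$. Then
\[
\int_x^\infty\frac{\xi^{-p-1}}{\xi+y}\dd\xi=y^{-p-1}\int_\eta^\infty\frac{\xi^{-p-1}}{1+\xi}\dd\xi=-\lambda_py^{-p-1}+x^{-p-1}f(\eta),
\]
where $f$ is smooth on $[0,1]$. For $p\in\N$, this follows from partial fractions. For $p\notin\N$ and $\eta<1$, the integral over $(\eta,\infty)$ equals $-\pi/\sin(\pi p)+\eta^{-p}\sum_{j\ge0}(-\eta)^j/(p-j)$, by analytic continuation from $-1<p<0$. Replacing $y^{-p-1}$ by $r^{-p-1}$ costs $O(xr^{-p-2+})$. Inserting these expansions into \eqref{eq:stieltjes} gives \eqref{eq:summed}.
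\end{proof}

\section{The peeling conjecture at finite regularity}\label{sec:finite}

We prove Theorem~\ref{thm:peel}~b). For $g\in H_{\mathrm b}^{a;k}$, the finite energy scattering solution is given on each spherical harmonic by \eqref{eq:K}. Indeed, both depend continuously on $g\in H_{\mathrm b}^{-1/2;1}$, and they agree for smooth data of bounded support.

By scaling, we assume $x_1=1$, and we write $\psi(z)$ for the restriction of $\psi$ to this cone. It depends only on $g|_{x\ge1}$. So we may extend $g$ boundedly to $x>0$. By linearity we may also allow complex data.

Expand $g$ in an orthonormal basis of spherical harmonics, and consider one coefficient, with $L=l$. We denote it again by $g$. Put
\[
p=a+i\tau,\qquad\jt=1+|\tau|,\qquad\hat g(\tau)=\int_0^\infty x^pg(x)\frac{\dd x}x,\qquad G=(l+\jt)^k|\hat g| .
\]
The squared $H_{\mathrm b}^{a;k}$-norm is equivalent to the sum of $\|G\|_{L^2}^2$ over all coefficients. Inserting $x^{-p}$ into \eqref{eq:K} and integrating term by term, we get for $a>-1$
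\begin{equation}\label{eq:mellin}
\psi(z)=\frac1{2\pi}\int m(z)\hat g(\tau)\dd\tau,\qquad m(z)={}_2F_1(-l,l+1;1+p;1-z).
\end{equation}
The homogeneous solutions $x^{-p}m(z)$ also appear in \cite[\S10.1]{KK}. If $l=0$, then $\psi=g(1)$ and all bounds below are trivial. So let $l\ge1$.

\subsection{Uniform ODE estimates}

The next lemma adapts Sonine's classical monotonicity argument \cite[\S\S7.31--7.32]{Sz} to complex $p$.

\begin{lemma}\label{lem:sonine}
Let $a>-1$, and put $\beta=l^2/\jt$ and $\Theta=(1+l/\jt)^{-2a}$. The following bounds hold uniformly in $l$ and $\tau$.
\begin{enumerate}
\item[\textup{a)}] $|m^{(j)}(0)|\lesssim_j\beta^j\Theta$ for all $j\in\N$.
\item[\textup{b)}] $|m^{(j)}(z)|\lesssim_j\beta^j\Theta$ for $0\le z\le1/2$, provided that $j\ge a-1/2$.
\item[\textup{c)}] $|m(z)|\lesssim1+\Theta$ for $0\le z\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j=m^{(j)}$ and $\mu_j=l(l+1)-j(j+1)$. Differentiating the hypergeometric equation gives
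\begin{equation}\label{eq:hyp}
z(1-z)m_j''+\big(j+1-p-(2j+2)z\big)m_j'+\mu_jm_j=0 .
\end{equation}

a) The Chu--Vandermonde identity gives $m(0)=\prod_{\nu=1}^l(p-\nu)/(p+\nu)$. For $j\le l$, equation \eqref{eq:hyp} at $z=0$ and continuity in $p$ then give
\[
|m_j(0)|=\prod_{\nu=1}^j\frac{\mu_{\nu-1}}{|p+\nu|}\ \prod_{\nu=j+1}^l\Big|\frac{p-\nu}{p+\nu}\Big| .
\]
The first product is $\lesssim\beta^j$. For the second, we use
\[
\Big|\frac{p-\nu}{p+\nu}\Big|^2=1-\frac{4a\nu}{|p+\nu|^2}\le\exp\Big(-\frac{4a\nu}{|p+\nu|^2}\Big),\qquad
\sum_{\nu=j+1}^l\frac\nu{|p+\nu|^2}=\log\Big(1+\frac l\jt\Big)+O(1).
\]
So the second product is $\lesssim\Theta$. For $j>l$ we have $m_j=0$.

b) If $j\ge l$, then $m_j$ is constant. If $j<l$, put $E=\mu_j|m_j|^2+z(1-z)|m_j'|^2$. By \eqref{eq:hyp},
\[
E'=\big(2a-(2j+1)(1-2z)\big)|m_j'|^2 .
\]
The coefficient does not depend on $\tau$ or $l$. If $2j+1\ge2a$, then $E'\le(4j+2)E/(1-z)$. Hence $E\lesssim E(0)=\mu_j|m_j(0)|^2$ on $[0,1/2]$, and a) applies.

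c) Take $j=0$. The coefficient in $E'$ increases with $z$, so $E\le\max(E(0),E(1))$. Since $m(1)=1$, this gives $|m|\le\max(|m(0)|,1)$.
\end{proof}

\subsection{Proof that (ii) implies (i)}

\textit{Step 1): Reduction.} Statement (i) becomes stronger if $a$ is lowered or $q$ is raised. Replace $a$ by $\min(a,\frac{k-1}2)$. If $a+\frac k2$ is then an integer, (ii) gives $q<a+\frac k2$, and we lower $a$ slightly. Now raise $q$ to $a+\frac k2$. We may thus assume
\[
a>-1,\qquad k\ge2a+1,\qquad q=a+\tfrac k2>0,\qquad q\notin\N .
\]
We claim that $\Theta\beta^q\jt^{1/2}\lesssim(l+\jt)^k$. For $\jt\le l$, the left-hand side is comparable to $l^k\jt^{a+1/2-k/2}\le l^k$. For $\jt\ge l$, it is $\lesssim\jt^{q+1/2}\le\jt^k$. Thus
\begin{equation}\label{eq:key}
\Theta|\hat g|\lesssim\beta^{-q}\jt^{-1/2}G .
\end{equation}

\textit{Step 2): The coefficients.} Let $\psi_j=\psi^{(j)}(0)/j!$ for $0\le j<q$. By Lemma~\ref{lem:sonine}~a), \eqref{eq:key} and Cauchy--Schwarz,
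\[
|\psi_j|\lesssim\int_{\jt\le l^2}\beta^{j-q}\jt^{-1/2}G\dd\tau+\int_{\jt>l^2}|\hat g|\dd\tau\lesssim\|G\|_{L^2}.
\]
By Lemma~\ref{lem:sonine}~c), the same bound holds for $\sup_z|\psi(z)|$. This takes care of the range $z\ge1/2$ in (i).

\textit{Step 3): The remainder.} Let $J=\lceil q\rceil$ and $R=\psi-\sum_{j<J}\psi_jz^j$. We have $J-1>q-1\ge a-1/2$. So Lemma~\ref{lem:sonine}~b) applies with $j=J$ and with $j=J-1$. For $z\le1/2$, the Taylor remainder of $m$ is therefore $\lesssim\Theta\min((\beta z)^J,(\beta z)^{J-1})$. By \eqref{eq:key},
\[
z^{-q}|R(z)|\lesssim\int\Phi(\beta z)\jt^{-1/2}G\dd\tau,\qquad\Phi(\zeta)=\min(\zeta^{J-q},\zeta^{J-1-q}).
\]
Since $q\notin\N$, the function $\Phi$ is integrable with respect to $\dd\zeta/\zeta$. Hence $\int\Phi(\beta z)\jt^{-1}\dd\tau\lesssim1$, and Cauchy--Schwarz gives
\[
\int_0^{1/2}z^{-2q}|R|^2\frac{\dd z}z\lesssim\int_0^{1/2}\!\!\int\Phi(\beta z)G^2\dd\tau\frac{\dd z}z\lesssim\|G\|_{L^2}^2 .
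\]
Summing over the spherical harmonics proves (i). \qed

\subsection{Proof that (i) implies (ii)}

Each mode of $\psi$ is a polynomial in $z$ that depends continuously on $g$. If (i) holds, then the modes of the $\psi_j$ must be the Taylor coefficients of these polynomials. Write $R_qf=f-\sum_{j\le q}f^{(j)}(0)z^j/j!$. By the uniform boundedness principle, (i) implies
\begin{equation}\label{eq:ubp}
\|z^{-q}R_q\psi\|_{L^2((0,1),\,\mathrm dz/z)}\lesssim\|G\|_{L^2},
\end{equation}
uniformly over all modes. We test \eqref{eq:ubp} on two sequences of data with $l\to\infty$.

\textit{Step 1): Data concentrated at $x\sim l^2$.} Take $g(x)=f(l^2/x)$, where $f\in C_c^\infty((0,\infty))$ is nonnegative and nonzero. Then $\|G\|_{L^2}\lesssim l^{2a+k}$.

The series for $h_l$ shows that $h_l(\zeta/l^2)\to\mathcal J(\zeta):=J_0(2\sqrt\zeta)$ locally uniformly on $\mathbb C$, where $J_0$ is the Bessel function. By \eqref{eq:K} and the symmetry in \eqref{eq:legendre},
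\[
(-1)^{l+1}\psi(\zeta/l^2)\to\Psi(\zeta):=\int_0^\infty\mathcal J'(s+\zeta)f(s)\dd s ,
\]
again locally uniformly on $\mathbb C$. In particular, the Taylor coefficients converge. No derivative of $\mathcal J$ vanishes at $0$. If $f$ is supported close enough to $0$, then $\Psi^{(j)}(0)\ne0$ for all $j\le q+1$. Also $\Psi(\zeta)\to0$ as $\zeta\to+\infty$. By Fatou's lemma,
\[
\liminf_{l\to\infty}\ l^{-2q}\|z^{-q}R_q\psi\|_{L^2(\mathrm dz/z)}\ge\|\zeta^{-q}R_q\Psi\|_{L^2((0,\infty),\,\mathrm d\zeta/\zeta)} .
\]
The right-hand side is positive, so \eqref{eq:ubp} forces $q\le a+k/2$. If $q\in\N$, then $\zeta^{-q}R_q\Psi\to-\Psi^{(q)}(0)/q!\ne0$ as $\zeta\to+\infty$. The right-hand side is then infinite, and \eqref{eq:ubp} forces $q<a+k/2$.

\textit{Step 2): Data of radial frequency $\tau\sim l$.} Take $\hat g=\mathbf 1_{[l,2l]}(\tau)/m(0)$. For $\tau\in[l,2l]$, each of the $l$ factors of $m(0)$ has modulus $1+O(1/l)$. So $|m(0)|\sim1$ and $\|G\|_{L^2}\lesssim l^{k+1/2}$.

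By \eqref{eq:hyp}, $m(z)/m(0)={}_2F_1(-l,l+1;1-p;z)$. Put $z=\zeta/l$ and $\tau=l\theta$. The $j$-th term of this series is bounded by $(2|\zeta|)^j/j!$, and it tends to $(-i\zeta/\theta)^j/j!$. By \eqref{eq:mellin},
\[
l^{-1}\psi(\zeta/l)\to\frac1{2\pi}\int_1^2e^{-i\zeta/\theta}\dd\theta
\]
locally uniformly on $\mathbb C$. The limit is not a polynomial. As in Step~1, we obtain $\|z^{-q}R_q\psi\|_{L^2(\mathrm dz/z)}\gtrsim l^{q+1}$. Hence \eqref{eq:ubp} forces $q\le k-1/2$. Since $k-1/2\notin\N$, this completes the proof of Theorem~\ref{thm:peel}. \qed

\end{document}
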